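\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\bd}{\operatorname{bd}}

\title{Reverse general $L_p$ affine isoperimetric inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Among convex bodies of given volume, the volume of the polar projection body is largest for ellipsoids, by Petty's inequality, and smallest for simplices, by Zhang's inequality \cite{Zh}. In the $L_p$ Brunn--Minkowski theory only the first half of this picture is complete. Lutwak and Zhang \cite{LZ} and Lutwak, Yang, and Zhang \cite{LYZ} found the $L_p$ forms of the Blaschke--Santal\'o, Petty projection, and Busemann--Petty centroid inequalities. Haberl and Schuster \cite{HS} extended all three to the full families of operators classified by Ludwig \cite{Lu}. In every case the extremal bodies are ellipsoids.

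The opposite extremes are expected at simplices, but much less is known about them (see \cite{LZ,LYZ}, and \cite{LYZ10} for the Orlicz setting). In the plane, Campi and Gronchi \cite{CG02,CG06} reversed the $L_p$ Busemann--Petty centroid and the $L_p$ Blaschke--Santal\'o inequality. In higher dimensions the results known to us concern three special exponents. For $p=1$ there are Zhang's inequality and its recent version for centrally symmetric bodies by Li and Huang \cite{LH}. For $p=2$ the symmetric operators produce ellipsoids, and the problem for moment bodies reduces to maximizing the isotropic constant. For $p=\infty$ one meets an inequality of Rogers and Shephard \cite{RS} and Mahler's conjecture, which was settled in 2026 \cite{O1,O2} (see \cite{IS,CLXX} for $n=3$).

In this article we reverse each of the three inequalities of \cite{HS}, with sharp constants and all equality cases, in every dimension and for all sufficiently large $p$. For projection bodies we also treat an interval of exponents above $1$.

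Throughout, $n\ge2$, and a convex body is a compact convex subset of $\R^n$ with nonempty interior. We write $V$ for volume and $K^*$ for the polar body. For $p>1$ and $c_1,c_2\geq0$ with $c_1+c_2=1$, let
\[
\Phi_pK=c_1\cdot\Pi_p^+K+_pc_2\cdot\Pi_p^-K,\qquad
\Psi_pK=c_1\cdot\mathrm M_p^+K+_pc_2\cdot\mathrm M_p^-K
\]
be the general $L_p$ projection and moment bodies (see Section 3). The classical operators correspond to $c_1=c_2$. Let $T_c$ be a regular simplex with centroid at the origin, and let $T_v=\conv\{0,e_1,\dots,e_n\}$.

Our first result is an $L_p$ Zhang inequality. For $p>1$ the operator $\Phi_p$ is not translation invariant, and we place the origin at the centroid.

\begin{theo}\label{t1}
There are numbers $1<p_1<p_0<\infty$, depending only on $n$, with the following property. Suppose that $1<p\le p_1$, or that $p\ge p_0$ and $c_1c_2=0$. If the convex body $K$ has its centroid at the origin, then
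\[
V(K)^{n/p-1}V(\Phi_p^*K)\ge V(T_c)^{n/p-1}V(\Phi_p^*T_c),
\]
with equality if and only if $K$ is a simplex.
\end{theo}

The next theorem extends the planar result of \cite{CG02} to all dimensions for large $p$.

\begin{theo}\label{t2}
Let $c_1,c_2>0$. There is a number $p_0=p_0(n,c_1)$ such that, for $p\ge p_0$ and every convex body $K$ containing the origin,
\[
V(K)^{-n/p-1}V(\Psi_pK)\le V(T_v)^{-n/p-1}V(\Psi_pT_v),
\]
with equality if and only if $K$ is a simplex with a vertex at the origin.
\end{theo}

The reverse $L_p$ Blaschke--Santal\'o inequality holds for every member of the family. The position of the extremal simplex depends on the operator.

\begin{theo}\label{t3}
Let $T=T_v$ if $c_1c_2>0$, and $T=T_c$ if $c_1c_2=0$. There is a number $p_0=p_0(n,c_1)$ such that, for $p\ge p_0$ and every convex body $K$ containing the origin,
\[
V(K)^{n/p+1}V(\Psi_p^*K)\ge V(T)^{n/p+1}V(\Psi_p^*T),
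\]
with equality if and only if $K$ is a linear image of $T$.
\end{theo}

Berndtsson, Mastrantonis, and Rubinstein \cite{BMR} introduced another $L_p$ volume product,
\[
\mathcal M_p(K)=V(K)\int_{\R^n}\Big(\frac1{V(K)}\int_Ke^{p\,x\cdot y}\,dx\Big)^{-1/p}dy,
\]
and conjectured that it is minimized by simplices. The planar case is due to Mastrantonis and Rubinstein \cite{MR}. We confirm the conjecture for large $p$.

\begin{theo}\label{t4}
There is a number $p_0=p_0(n)$ such that $\mathcal M_p(K)\ge\mathcal M_p(T_c)$ for $p\ge p_0$ and every convex body $K$ containing the origin, with equality if and only if $K$ is a linear image of $T_c$.
\end{theo}

These theorems do not settle the conjectures in full. We say nothing about intermediate exponents, and the thresholds come from compactness and are not explicit. Theorem \ref{t1} for large $p$ and $c_1c_2>0$ would contain the problem of minimizing $V(K\cap-K)/V(K)$ among centered bodies, which we do not solve. The proofs of Theorems \ref{t1} and \ref{t2} use only classical results. Those of Theorems \ref{t3} and \ref{t4} use the preprints \cite{O1,O2}.

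The main task is to prove that the simplex is a strict local extremum in a neighborhood that does not shrink as $p\to\infty$. Stability of the limiting inequality is not enough for this. Truncating a vertex to depth $\delta$ changes the volume product by about $\delta$, but for $\delta\ll1/p$ it changes the $L_p$ volume product only by about $p^{n-1}\delta^n$. Moreover, for $\Pi_p^\pm$ the limiting functional is constant, so that there is no limiting inequality at all.

As in the work of Kim and Reisner \cite{KR} on the volume product, we compare a body with a circumscribed simplex; see also B\"or\"oczky \cite{Bo} for stability of the Rogers--Shephard inequality. For the moment bodies we then show that the missing volume either is detected at a vertex, uniformly in $p$, or is described by convex functions on the facets.

\section{Background Material}

General references are \cite{Sch,Ro}. We write $h(K,\cdot)$ for the support function, $\rho(K,\cdot)$ for the radial function, and $\|\cdot\|_K=1/\rho(K,\cdot)$ for the gauge of $K$. We put $t_\pm=\max\{\pm t,0\}$ and $N=n+1$. The mean value of a function $g$ over a simplex $F$, of any dimension, is denoted by $\av_Fg$.

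Let the origin be an interior point of $K$. The \emph{cone measure} $\sigma_K$ is the radial projection to $\bd K$ of the uniform probability measure on $K$. Let $\nu_K$ be the image of the probability measure $h(K,u)\,dS(K,u)/(nV(K))$ under $u\mapsto u/h(K,u)$, where $S(K,\cdot)$ is the surface area measure. Thus $\nu_K$ is a measure on $\bd K^*$. Both measures are weakly continuous in $K$. For every convex body $L$,
\begin{equation}\label{mink}
\int b\,d\nu_K(b)=0,\qquad \int h(L,b)\,d\nu_K(b)\ge\Big(\frac{V(L)}{V(K)}\Big)^{1/n},
\end{equation}
the second relation being Minkowski's first inequality.

We use the following results.

\smallskip
\noindent(Z) \emph{Zhang} \cite{Zh}: The functional $V(K)^{n-1}V(\Pi^*K)$ is minimized precisely by simplices.

\noindent(RS) \emph{Rogers and Shephard} \cite{RS}: If $0\in K$, then $V(\conv(K\cup-K))\le2^nV(K)$, with equality if and only if $K$ is a simplex with a vertex at the origin.

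\noindent(M1) \cite{O1}: If $K=-K$, then $V(K)V(K^*)\ge4^n/n!$.

\noindent(M2) \cite{O2}: If the origin is an interior point of $K$, then $V(K)V(K^*)\ge N^N/(n!)^2$. Equality holds if and only if $K$ is a simplex whose Santal\'o point, that is, its centroid, is the origin.

\noindent(K) \emph{Klee} \cite{Kl}: If $T$ is a simplex of minimal volume containing $K$, then the centroids of the facets of $T$ belong to $K$.
\smallskip

We also need the convergence of subgradients \cite[Theorem 24.5]{Ro}.

\begin{lemma}\label{sub}
Let convex functions $f_j$ converge pointwise on an open convex set to a finite function $f$ which is differentiable at $x$, and let $x_j\to x$. Then any subgradients of $f_j$ at $x_j$ converge to $\nabla f(x)$. In particular, if $t_j\to0^+$ and $u_j\to u$, then
\[
f_j(x_j+t_ju_j)=f_j(x_j)+t_j\nabla f(x)\cdot u+o(t_j).
\]
\end{lemma}

\section{General $L_p$ Projection and Moment Bodies}

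Let $\psi(t)=c_1t_+^p+c_2t_-^p$. Up to positive factors depending only on $n$ and $p$,
\[
h(\Phi_pK,x)^p=V(K)\int\psi(b\cdot x)\,d\nu_K(b),\qquad h(\Psi_pK,y)^p=\int_K\psi(x\cdot y)\,dx .
\]
It is convenient to normalize by volume. Define
\[
A_K(x)=\int\psi(b\cdot x)\,d\nu_K(b),\qquad h(\Gamma_pK,y)^p=\frac1{V(K)}\int_K\psi(x\cdot y)\,dx,
\]
and write $\Gamma_p^+$ for $\Gamma_p$ when $c_1=1$. Up to constant factors, the functionals of Theorems \ref{t1}, \ref{t2}, and \ref{t3} are
\begin{gather*}
\mathrm P(K)=\frac{V(\{A_K\le1\})}{V(K)}=\int_{\bd K}A_K^{-n/p}\,d\sigma_K,\\
\mathrm R(K)=\frac{V(\Gamma_pK)}{V(K)},\qquad \mathrm Q(K)=V(K)V(\Gamma_p^*K).
\end{gather*}
They are $\mathrm{GL}(n)$ invariant, as is $\mathcal M_p$. By (\ref{mink}), for $p=1$ we have $A_K(x)=\frac12\int|b\cdot x|\,d\nu_K(b)$ for all weights, so that $\mathrm P$ is a multiple of the functional in (Z). If $0\in K$, then
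\begin{equation}\label{incl}
\Gamma_p^+K\subseteq K,\qquad\Gamma_pK\subseteq\conv(K\cup-K).
\end{equation}
As $p\to\infty$, the left sides converge to the right sides, in the second case provided that $c_1c_2>0$.

Moment bodies of simplices are linear images of a single body. Let $\Delta$ be the simplex in $\R^N$ spanned by the unit vectors, and define $Z_p\subset\R^N$ by $h(Z_p,t)^p=\av_{\beta\in\Delta}(t\cdot\beta)_+^p$. Then $h(Z_p,t)$ increases to $\max\{0,t_0,\dots,t_n\}$ as $p\to\infty$. If the simplex $T'$ has vertices $v_0',\dots,v_n'$, then
\begin{equation}\label{zp}
h(\Gamma_p^+T',y)=h\big(Z_p,(v_0'\cdot y,\dots,v_n'\cdot y)\big).
\end{equation}
For two simplices $T',T''$ define $\Gamma_p(T',T'')$ by
\[
h(\Gamma_p(T',T''),y)^p=c_1h(\Gamma_p^+T',y)^p+c_2h(\Gamma_p^+T'',-y)^p .
\]
Thus $\Gamma_p(T',T')=\Gamma_pT'$. Let $\Diamond=\conv(T_v\cup-T_v)$ be the cross-polytope.

\begin{lemma}\label{var}
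Let $c_1,c_2>0$, $p=p_j\to\infty$, and $t=t_j\to0^+$. Let $v_0=0$ and $v_k=e_k$ for $k\geq 1$. Suppose that $T'=T_j'$ and $T''=T_j''$ have vertices $v_k+tu_k'+o(t)$ and $v_k+tu_k''+o(t)$, and put $L=\Gamma_p(T',T'')$.

\emph{(a)} If $y_k=1$ and $|y_i|<1$ for $i\ne k$, then
\begin{align*}
h(L,y)&=h(\Gamma_pT_v,y)+t\,u_k'\cdot y+o(t),\\
h(L,-y)&=h(\Gamma_pT_v,-y)+t\,u_k''\cdot y+o(t).
\end{align*}

\emph{(b)} If $w\in\bd\Diamond$ has no zero coordinate and $\varepsilon$ is its vector of signs, then
\[
\frac{\rho(L,w)}{\rho(\Gamma_pT_v,w)}\le1+t\,\varepsilon\cdot u+o(t),\qquad u=\sum_{k=1}^n\big((w_k)_+u_k'-(w_k)_-u_k''\big).
\]
\end{lemma}

\begin{proof}
Define $W_p\subset\R^{2N}$ by $h(W_p,(\xi,\xi'))^p=c_1h(Z_p,\xi)^p+c_2h(Z_p,\xi')^p$. This body is contained in the convex hull of the origin and the unit vectors, and converges to it. By (\ref{zp}), $L$ is the image of $W_p$ under the map
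\[
(a,a')\mapsto\sum_{k=0}^n a_kv_k'-\sum_{k=0}^n a_k'v_k'',
\]
where $v_k',v_k''$ are the vertices of $T',T''$. Part (a) is Lemma \ref{sub} for the functions $h(W_p,\cdot)$.

For (b), let $r=\rho(L,w)$. Since $L\to\Diamond$, we have $r\to1$. Write $rw$ as the image of $(a,a')\in W_p$. Every limit point of $(a,a')$ is nonnegative, has coordinate sum at most $1$, and satisfies $a_k-a_k'=w_k$ for $k\ge1$. Since $\sum|w_k|=1$, it follows that $a_k\to(w_k)_+$, $a_k'\to(w_k)_-$, and $a_0,a_0'\to0$. Hence
\[
\sum(a_k-a_k')v_k=rw-tu+o(t),
\]
and this point lies in $\Gamma_pT_v$. Let $y$ be a subgradient of $\|\cdot\|_{\Gamma_pT_v}$ at $w$. By Lemma \ref{sub}, $y\to\varepsilon$. Taking the inner product with $y$ gives $r\|w\|_{\Gamma_pT_v}-t\,\varepsilon\cdot u+o(t)\le1$.
\end{proof}

\section{Class reduction}

In this section we reduce the theorems to bodies which almost fill a simplex. Let $T$ be the extremal simplex, $T_c$ or $T_v$, of the theorem in question. We call a body a \emph{competitor} if it satisfies the hypotheses of the theorem, is not a linear image of $T$, and does not satisfy the asserted inequality strictly. When $c_1c_2=0$ we may assume, by reflection, that $c_1=1$.

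\begin{lemma}\label{red}
Suppose that one of Theorems \ref{t1}--\ref{t4} fails. Then there are exponents $p_j\to\infty$ (or $p_j\to1$, with convergent weights, for the first range in Theorem \ref{t1}), convex bodies $K_j\subseteq T$, and points $z_j\in K_j$ such that:
\begin{enumerate}
\item[(i)] $K_j-z_j$ is a competitor for $p_j$;
\item[(ii)] $K_j$ contains the centroids of the facets of $T$;
\item[(iii)] $K_j\to T$ and $z_j\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take competitors $L_j$ for such a sequence $p_j$. By John's theorem, linear invariance, and Blaschke's selection theorem, we may assume that $L_j$ converges to a convex body $L$ containing the origin. We first show that $L$ is a linear image of $T$.

For Theorem \ref{t1} with $p_j\to1$ this follows from (Z) by continuity. For Theorem \ref{t2} it follows from (\ref{incl}) and (RS). For Theorem \ref{t3} with $c_1c_2>0$, (\ref{incl}) gives $V(L)V(\conv(L\cup-L)^*)\le2^n/n!$, so (M1) forces equality in (RS).

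For Theorem \ref{t3} with $c_1=1$ and for Theorem \ref{t4}, we use that $\mathrm Q(K)$ and $\mathcal M_p(K)/n!$ are at least $V(K)V(K^*)$, and converge to this number for $K=T$. It follows that the origin is an interior point of $L$ and that equality holds in (M2).

It remains to consider Theorem \ref{t1} with $p_j\to\infty$ and $c_1=1$. On $\bd T$ we have $A_T\ge1/N$, so $\mathrm P(T)\le N^{n/p}$. By Jensen's inequality, $\int A_{L_j}\,d\sigma_{L_j}\ge1/N$. Since $b\cdot x\le1$ for $b\in L_j^*$ and $x\in L_j$, we obtain in the limit
\[
\iint(b\cdot x)_+^q\,d\nu_L(b)\,d\sigma_L(x)\ge\frac1N\qquad\text{for every }q\geq1 .
\]
Now let $q\to\infty$. Since $\sigma_L\{x:b\cdot x=1\}=\nu_L(\{b\})$, the masses $\kappa$ of the atoms of $\nu_L$ satisfy $\sum\kappa^2\ge1/N$.

On the other hand, each atom has mass $\kappa\le1/N$. This is a known property of centered bodies (cf.\ \cite{HL}), and we recall the proof. For an atom $b$, let $G(t)=V(L\cap\{b\cdot x\le1-t\})/V(L)$. Then $G^{1/n}$ is concave on its support, $G(0)=1$, and $G'(0^+)=-n\kappa$. Since $L$ is centered,
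\[
1=\int_0^\infty G(t)\,dt\le\int_0^\infty(1-\kappa t)_+^n\,dt=\frac1{N\kappa}.
\]
Hence $\nu_L$ consists of exactly $N$ atoms, and $L$ is a simplex.

In all cases we may now assume that $L=T$. Let $T_j$ be a simplex of minimal volume containing $L_j$. Then $V(T_j)\to V(T)$. The $T_j$ contain a fixed ball, so they are uniformly bounded, and therefore $T_j\to T$. Choose affine maps $\phi_j$ converging to the identity with $\phi_jT_j=T$, and put $K_j=\phi_jL_j$ and $z_j=\phi_j0$. Then $K_j-z_j$ is a linear image of $L_j$, and (ii) follows from (K).
\end{proof}

From now on we work with such a sequence and suppress the index $j$. We pass to subsequences without comment and take $j$ as large as needed. Limits and the symbol $o(\cdot)$ refer to $j\to\infty$. The positive constants $c,C$ do not depend on $j$.

\section{Convex Bodies Almost Filling a Simplex}

Let $v_0,\dots,v_n$ be the vertices of $T$, numbered as in Lemma \ref{var} if $T=T_v$. Let $\lambda_0,\dots,\lambda_n$ be the barycentric coordinates, $F_i=T\cap\{\lambda_i=0\}$ the facets, and $m_i$ their centroids. Put
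\[
S=T\setminus K,\qquad s=V(S)/V(T)\to0 .
\]

We first examine $S$ from each vertex, assuming that $p\to\infty$. Let $S_k$ be the set of all $x\in T$ for which there is an affine function $f$ with $f\le0$ on $K$, $f(x)>0$, and $\max_Tf=f(v_k)$. By separation, $S=S_0\cup\dots\cup S_n$.

Use $(\lambda_i)_{i\ne k}$ as coordinates, so that $T$ becomes the standard simplex in $\R^n_+$, and write $|\cdot|_k$ for Lebesgue measure in these coordinates. Each function $f$ as above is nonincreasing in every coordinate. Hence $S_k$ is a \emph{down-set}: together with a point it contains all coordinatewise smaller points of $\R_+^n$. Define
\[
\delta_k=\sup\{t:(t,\dots,t)\in S_k\},\qquad r_k=\max\{\delta_k,1/p\},
\]
where $\delta_k=0$ if $S_k$ is empty, and
\[
D_k=r_k^{1-n}\,\big|S_k\cap[0,r_k]^n\big|_k,\qquad D=\max_kD_k .
\]
Since $K\to T$, we have $r_k\to0$. The set $S_k$ contains $[0,\delta_k)^n$, and each of its points has a coordinate which is at most $\delta_k$. In particular,
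\begin{equation}\label{dk}
D_k\le n\delta_k .
\end{equation}
Let $E_\eta$ be the set of points of $T$ with at least two barycentric coordinates in $[0,\eta]$.

\begin{lemma}\label{grid}
We have $s\le CD$. For fixed $\eta>0$, we have $V(S\cap E_\eta)\le C\eta D$, where $C$ does not depend on $\eta$.
\end{lemma}

\begin{proof}
Fix $k$ and tile $\R_+^n$ by cubes of side $r=r_k\le\eta$. Since $S_k$ is a down-set, translation towards the origin shows that it meets each cube in a set of measure at most $r^{n-1}D_k$. Moreover, $S_k$ is covered by the cubes that touch a coordinate hyperplane. At most $Cr^{1-n}$ of these meet $T$.

Suppose that a cube touches $\{\lambda_i=0\}$ and meets $E_\eta$. Then its projection to this hyperplane lies within distance $C\eta$ of the relative boundary of $F_i$. There are at most $C\eta r^{1-n}$ such cubes.
\end{proof}

The next lemma shows that $L_p$ moments detect $D$ with a constant independent of $p$.

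\begin{lemma}\label{corner}
Fix $k$ and $a\ge1$. For $i\ne k$ let $\alpha_i\in[1/a,a]$, and let $\varphi$ be one of the functions $(1-\sum\alpha_i\lambda_i)_+^p$ and $\exp(-p\sum\alpha_i\lambda_i)$. Then
\[
\int_K\varphi\le e^{-cpD_k}\int_T\varphi,
\]
where $c>0$ depends only on $n$ and $a$.
\end{lemma}

\begin{proof}
In the coordinates above, $\int_T\varphi\le(a/p)^n$, and $\varphi\ge c$ on $[0,1/p]^n$. Let $\theta=\int_K\varphi/\int_T\varphi$. If $\delta_k\le1/p$, then $\int_{S_k}\varphi\ge cp^{1-n}D_k$. Hence $\theta\le1-cpD_k$.

Now let $\delta_k>1/p$. Then $K$ misses $[0,1/p]^n$, so $\theta\le1-c$. Also, $K$ is covered by the sets $\{\lambda_i\ge\delta_k\}$, $i\ne k$. Increasing one coordinate by $\delta_k$ multiplies $\varphi$ by at most $e^{-p\delta_k/a}$, and therefore $\theta\le ne^{-p\delta_k/a}$. Since $p\delta_k>1$, the two bounds together give $\theta\le e^{-cp\delta_k}$. It remains to use (\ref{dk}).
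\end{proof}

We now examine $S$ from each facet. Suppose that $s>0$. For $x\in F_i$ let
\[
d_i(x)=\inf\{t\ge0:x+t(v_i-m_i)\in K\}.
\]
This function is convex and nonnegative, and $d_i(m_i)=0$. On compact subsets of the relative interior of $F_i$ it is eventually finite and tends to zero uniformly. The region under its graph above such a set $F'$ is contained in $S$ and has volume $nV(T)\av_{F_i}(1_{F'}d_i)$. By convexity, it follows that for each such $F'$,
\begin{equation}\label{depth}
d_i\le Cs\qquad\text{on }F'.
\end{equation}
This estimate holds for any sequence of exponents.

Call an affine function $\ell$ on $\R^n$ \emph{$i$-admissible} if it is the limit of affine functions $\tilde\ell=\tilde\ell_j$ with $\lambda_i\ge s\tilde\ell$ on $K$. The zero function is $i$-admissible.

\begin{lemma}\label{profile}
Suppose that $p\to\infty$, $s>0$, and $D/s$ is bounded. Then there are convex functions $g_i:F_i\to[0,\infty]$, finite in the relative interior, such that each $g_i$ is a supremum of $i$-admissible functions, $g_i(m_i)=0$, and
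\begin{equation}\label{mass}
n\sum_{i=0}^n\av_{F_i}g_i=1 .
\end{equation}
Moreover,
\begin{equation}\label{vert}
\sum_{k=0}^n\sum_{i\ne k}g_i(v_k)\ge\frac n{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{depth}), we may assume that $d_i/s$ converges locally uniformly in the relative interior of $F_i$ to a convex function $g_i$. Consider the tangent function of $g_i$ at a point of differentiability, extended so as to be constant in the direction $v_i-m_i$. By Lemma \ref{sub}, it is a limit of supporting functions of $d_i/s$. Hence it is $i$-admissible. Extend $g_i$ to $F_i$ as the supremum of these tangent functions and the zero function.

Fix a small $\eta>0$. The regions under the graphs of the $d_i$ above the sets $F_i\setminus E_{\eta/2}$ are eventually disjoint, and they cover $S\setminus E_\eta$. By Lemma \ref{grid}, $V(S\cap E_\eta)\le C\eta s$. Divide by $sV(T)$ and let first $j\to\infty$ and then $\eta\to0$. This gives (\ref{mass}).

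Finally, divide $F_i$ into $n$ simplices with common vertex $m_i$. On each of them the mean of $g_i$ is at most the mean of its values at the vertices. Thus $\av_{F_i}g_i\le\frac{n-1}{n^2}\sum_{k\ne i}g_i(v_k)$, and (\ref{vert}) follows.
\end{proof}

Given $i$-admissible functions $\ell_i$ for $i=0,\dots,n$, the body $K$ is contained in the simplex
\[
T(\ell)=\{\lambda_i\ge s\tilde\ell_i\text{ for all }i\}.
\]
Its volume is $(1+O(s))V(T)$, and its vertices have the form $v_k+su_k+o(s)$, where $\lambda_i(v_k+u_k)=\ell_i(v_k)$ for $i\ne k$. Consequently,
\begin{equation}\label{vel}
x\cdot y=v_k\cdot y-\sum_{i\ne k}\beta_i\lambda_i(x)\ \text{ for all }x
\quad\Longrightarrow\quad u_k\cdot y=-\sum_{i\ne k}\beta_i\ell_i(v_k).
\end{equation}

\section{Proof of the main theorems}

In each case we show that the bodies $K-z$ of Lemma \ref{red} are eventually not competitors.

In Theorem \ref{t1} we have $T=T_c$, and $z$ is the centroid of $K$. Hence $|z|\le Cs$ and $s>0$. We write $L=K-z$.

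\begin{proof}[Proof of Theorem \ref{t1} for $p$ near $1$]
Let $b_0,\dots,b_n$ be the vertices of $T^*$, so that $b_i\cdot x=1$ on $F_i$. Put $U=\{A_T\le1\}$ and
\[
\Theta(b)=\int_{\bd U}\psi(b\cdot x)\,d\sigma_U(x).
\]
By Jensen's inequality and Fubini's theorem,
\begin{equation}\label{jen}
(1-s)\frac{\mathrm P(L)}{\mathrm P(T)}=\int_{\bd U}A_L^{-n/p}\,d\sigma_U\ge\Big(\int\Theta\,d\nu_L\Big)^{-n/p}.
\end{equation}
The function $\Theta$ is convex, differentiable, $p$-homogeneous, and invariant under the symmetries of $T$. Also $\int\Theta\,d\nu_T=1$. Therefore $\Theta(b_i)=1$ and $\nabla\Theta(b_i)=pm_i$.

As $p\to1$, the body $U$ converges to an origin-symmetric body $U_1$, and $\Theta$ converges to $\Theta_1(b)=\frac12\int|b\cdot x|\,d\sigma_{U_1}(x)$. This is a strictly convex norm, differentiable away from the origin. In particular, $\Theta_1<1$ at every point of $\bd T^*$ other than the $b_i$.

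Let $\theta>0$. By Lemma \ref{sub}, there is an $\eta>0$ such that eventually
\begin{equation}\label{tay}
\Theta(b)\le1+pm_i\cdot(b-b_i)+\theta|b-b_i|\qquad\text{if }|b-b_i|\le\eta .
\end{equation}
Let $b\in\bd L^*$ and put $e=1-b\cdot(m_i-z)$. Since $m_i\in K$, we have $e\ge0$. By (\ref{depth}), the function $x\mapsto(b-b_i)\cdot x$ is at most $Cs$ on the simplex $\frac12(F_i+m_i)$. At the centroid $m_i$ of this simplex its value is $-e+b\cdot z\ge-e-Cs$. Hence its absolute value is at most $C(s+e)$ on the whole simplex. As the simplex spans $\R^n$, we get $|b-b_i|\le C(s+e)$.

For small $\theta$ and $|b-b_i|\le\eta$, (\ref{tay}) now gives
\[
\Theta(b)-p\,b\cdot z\le1-pe+C\theta(s+e)\le1+C\theta s .
\]
If $b\in\bd L^*$ has distance at least $\eta$ from all $b_i$, then the left side is eventually less than $1$. Integrating and using (\ref{mink}), we obtain $\int\Theta\,d\nu_L\le1+C\theta s$, where $C$ does not depend on $\theta$. For small $\theta$, (\ref{jen}) yields $\mathrm P(L)>\mathrm P(T)$.
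\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} for large $p$]
Here $\psi(t)=t_+^p$. Let $T_z=T-z$, and let $b_i$ now denote the vertices of $T_z^*$. Put $\kappa_i=\lambda_i(z)=1/N+O(s)$. In the barycentric coordinates of $T_z$ we have $b_i\cdot x=1-\lambda_i/\kappa_i$. The measure $\sigma=\sigma_{T_z}$ is uniform on each facet and gives the $i$th facet the mass $\kappa_i$. On $\bd T_z$ the function $A=A_{T_z}$ satisfies
\[
A=\sum_i\kappa_i(1-\lambda_i/\kappa_i)_+^p,\qquad \frac1{2N}\le A\le1 .
\]
Since $pu(1-u)^{p-1}\le1$ on $[0,1]$, the functions $(1-\lambda_i/\kappa_i)_+^p$ are Lipschitz in $\kappa_i$, uniformly in $p$ and $\lambda_i$.

Let $f(a)=a^{-n/p}-1$. This function is convex, and $|f|+|f'|\le C/p$ on $[1/(2N),1]$. As $\mathrm P(T_z)-1=\int f(A)\,d\sigma$, we obtain
\begin{equation}\label{shift}
|\mathrm P(T_z)-\mathrm P(T)|\le Cs/p .
\end{equation}

For $x\in\bd T_z$ let $\rho=\rho(L,x)\le1$ and $W=A(x)^{-1-n/p}\in[1,C]$. The measure $\sigma_L$ is the image of $(1-s)^{-1}\rho^n\,d\sigma$ under $x\mapsto\rho x$. This measure differs from $\sigma$ by at most $Cs$ in total variation. By convexity,
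\[
f(A_L(\rho x))\ge f(A(x))-\frac npW(x)\big(A_L(\rho x)-A(x)\big),
\]
and the right side is $O(1/p)$. Define
\[
\chi(t)=(\min\{t,1\})_+^p,\qquad\Theta(b)=\int W(x)\chi(b\cdot x)\,d\sigma(x).
\]
For $b\in L^*$ we have $(b\cdot\rho x)_+^p\le\chi(b\cdot x)$. Also $\int WA\,d\sigma=\sum\kappa_i\Theta(b_i)$. Therefore
\begin{equation}\label{lin}
\mathrm P(L)-\mathrm P(T_z)\ge\frac np\Big(\sum_i\kappa_i\Theta(b_i)-\int\Theta\,d\nu_L\Big)-\frac{Cs}p .
\end{equation}
For $z=0$ the numbers $\Theta(b_i)$ coincide by symmetry. By the Lipschitz property above, they differ from each other by $O(s)$ in general.

Let $b\in\bd L^*$, let $b_i$ be a nearest vertex of $T_z^*$, and put $d=d(b)=|b-b_i|$. We claim that
\begin{equation}\label{gain}
\Theta(b)\le\Theta(b_i)-c\min\{pd,1\}.
\end{equation}
Consider the affine function $(b-b_i)\cdot x$ on the $i$th facet. Its maximum norm is at least $cd$. Its mean is nonpositive, because the centroid of the facet lies in $L$. By compactness of the unit sphere in the space of affine functions, it is at most $-cd$ on a fixed proportion of the facet. On that part $\chi(b\cdot x)\le1-c\min\{pd,1\}$, while $\chi(b\cdot x)\le 1=\chi(b_i\cdot x)$ on the whole facet.

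On each of the other facets, $\chi(b\cdot x)\le\chi(b_i\cdot x+Cd)$, and $b_i\cdot x$ has a bounded density. Since $\int_\R(\chi(t+Cd)-\chi(t))\,dt=Cd$, we arrive at
\[
\Theta(b)\le\Theta(b_i)-c\min\{pd,1\}+Cd .
\]
This proves (\ref{gain}) for $d\le\eta$, where $\eta>0$ is a small constant. If $d(b)\ge\eta$ along a sequence of points $b$, then any limit $b'$ is a point of $\bd T^*$ which is not a vertex. Thus $b'\cdot x<1$ almost everywhere on $\bd T$, and $\Theta(b)\to0$ by dominated convergence. Since $\Theta(b_i)\ge\kappa_i$, the claim follows.

By (\ref{shift}), (\ref{lin}), and (\ref{gain}),
\[
p\big(\mathrm P(L)-\mathrm P(T)\big)\ge c\int\min\{pd,1\}\,d\nu_L-Cs .
\]
Let $\epsilon\to0$ be the Hausdorff distance between $K$ and $T$. Since $h(T_z,b_i)=1=h(L,b)$, we have $h(T_z,b)-1\le C\min\{d,\epsilon\}$. By (\ref{mink}),
\[
\frac sn\le\int\big(h(T_z,b)-1\big)\,d\nu_L(b)\le C\int\min\{d,\epsilon\}\,d\nu_L .
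\]
Finally, $\min\{pd,1\}\ge\min\{p,1/\epsilon\}\min\{d,\epsilon\}$, and $\min\{p,1/\epsilon\}\to\infty$. Hence $\mathrm P(L)>\mathrm P(T)$.
\end{proof}

For the moment bodies we use the auxiliary body $M$ defined by
\[
h(M,y)^p=\frac1{V(T)}\int_K\psi\big((x-z)\cdot y\big)\,dx .
\]
Thus $\Gamma_p(K-z)=(1-s)^{-1/p}M$ and $M\subseteq\Gamma_p(T-z)$. For any two admissible families $\ell'$ and $\ell''$,
\begin{equation}\label{cover}
M\subseteq(1+o(s))\,\Gamma_p\big(T(\ell')-z,\;T(\ell'')-z\big),
\end{equation}
because the $p$th roots of the volume factors are $1+O(s/p)$.

Suppose now that $T=T_v$. Put $t=D+|z|$. By Lemma \ref{grid}, $s\le Ct$, and $t>0$ because $(K,z)\ne(T,0)$. Since $z\notin S_0$, some coordinate of $z$ is at least $\delta_0$. So (\ref{dk}) gives $D_0\le n|z|$. We may therefore assume that one of the following three cases occurs.
\begin{enumerate}
\item[(I)] $s/t\to0$ and $z/t\to\zeta\in\R_+^n\setminus\{0\}$.
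\item[(II)] $s/t\to0$, $z/t\to0$, and $D_k/t\to1$ for a fixed $k\ge1$.
\item[(III)] $t/s$ is bounded. In this case we redefine $t=s$ and assume that $z/s\to\zeta$.
\end{enumerate}
In case (III), Lemma \ref{profile} applies. Evaluating $\lambda_i\ge s\tilde\ell$ at $z\in K$ gives
\begin{equation}\label{zeta}
\zeta_i\ge g_i(v_0),\qquad i=1,\dots,n .
\end{equation}
In all three cases, Minkowski's integral inequality and $\Gamma_pT\to\Diamond$ show that
\begin{equation}\label{dom}
M\subseteq(1+Ct)\,\Gamma_pT .
\end{equation}
This supplies the one-sided bound needed for Fatou's lemma below.

\begin{proof}[Proof of Theorem \ref{t2}]
Let $\mathbb E$ denote the mean over $w\in\bd\Diamond$ with respect to $\sigma_\Diamond$. The signs $\varepsilon_k$ of the coordinates of $w$ are independent and symmetric. They are independent of $\xi=(|w_1|,\dots,|w_n|)$, which is uniform on $F_0$. Put
\[
\gamma(w)=\liminf\frac1t\Big(1-\frac{\rho(M,w)}{\rho(\Gamma_pT,w)}\Big).
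\]
By the polar formula for volume, (\ref{dom}), and Fatou's lemma,
\[
\liminf\frac1t\Big(1-\frac{V(M)}{V(\Gamma_pT)}\Big)\ge n\,\mathbb E\gamma .
\]
Since $\mathrm R(K-z)/\mathrm R(T)=(1-s)^{-1-n/p}V(M)/V(\Gamma_pT)$, it suffices to prove that $\mathbb E\gamma>0$ in cases (I) and (II), and that $n\,\mathbb E\gamma>1$ in case (III).

In case (I), Lemma \ref{var}(b) with $T'=T''=T-z$ gives $\gamma(w)\ge(\sum w_k)(\varepsilon\cdot\zeta)$. The mean of the right side is $\frac1n\sum\zeta_i>0$.

In case (II) the same argument gives $\gamma\ge0$. Suppose that $w_k$ is the only positive coordinate of $w$. For $y$ near $\varepsilon$, the function $(x-z)\cdot y$ is a positive multiple of $1-\sum_{i\ne k}\alpha_i\lambda_i(x)$ with $\alpha_i\in[1/3,3]$. By Lemma \ref{corner},
\[
h(M,y)\le h(L,y),\qquad L=\Gamma_p\big(e^{-cD_k}(T-z),\;T-z\big).
\]
Choose for $y$ a subgradient of $\|\cdot\|_L$ at $w$. It tends to $\varepsilon$ by Lemma \ref{sub}. We obtain $\rho(M,w)\le\rho(L,w)$, and Lemma \ref{var}(b) gives $\gamma(w)\ge cw_k$. Hence $\mathbb E\gamma>0$.

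We turn to case (III). For $i\geq1$ let $G_i=F_0\cap F_i$, and let $G_0=F_0$. Let $\hat g_i$ be the $1$-homogeneous extension of $g_i$ from $G_i$ to the cone over $G_i$, with $\hat g_i(0)=0$. It is subadditive. Write $w=w^+-w^-$, and let $I$ and $J$ be the sets of indices of the positive and negative coordinates. Then
\[
\varepsilon\cdot x=1-\lambda_0(x)-2\sum_{i\in J}\lambda_i(x),\qquad
-\varepsilon\cdot x=1-\lambda_0(x)-2\sum_{i\in I}\lambda_i(x).
\]
Combine (\ref{cover}), Lemma \ref{var}(b), and (\ref{vel}), and take the supremum over $\ell'$ and $\ell''$. This gives
\[
\gamma(w)\ge\hat g_0(w^+)+\hat g_0(w^-)+2\sum_{i\in J}\hat g_i(w^+)+2\sum_{i\in I}\hat g_i(w^-)+\Big(\sum w_k\Big)(\varepsilon\cdot\zeta).
\]

By subadditivity, the first two terms add up to at least $g_0(\xi)$. Now fix $i\ge1$ and let $\xi^{(i)}=\xi-\xi_ie_i$. Split $\xi^{(i)}=\xi'+\xi''$, where $\xi'$ collects the coordinates whose sign is opposite to $\varepsilon_i$. The term containing $\hat g_i$ is $2\hat g_i(\xi')$. Since $\xi'$ and $\xi''$ have the same law, its mean is
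\[
\mathbb E\big[\hat g_i(\xi')+\hat g_i(\xi'')\big]\ge\mathbb E\,\hat g_i(\xi^{(i)})=\frac{n-1}n\av_{G_i}g_i .
\]
Together with (\ref{zeta}), this yields
\[
n\,\mathbb E\gamma\ge n\av_{F_0}g_0+\sum_{i=1}^n\big((n-1)\av_{G_i}g_i+g_i(v_0)\big).
\]
The facet $F_i$ is a pyramid with base $G_i$ and apex $v_0$. We integrate the inequality
\begin{equation}\label{pyr}
g_i(rx+(1-r)v_0)\le rg_i(x)+(1-r)g_i(v_0),\qquad x\in G_i,\ r\in[0,1],
\end{equation}
over $F_i$, where $r$ has mean $(n-1)/n$. By (\ref{mass}), we obtain $n\,\mathbb E\gamma\ge n\sum_{i}\av_{F_i}g_i=1$.

Suppose that $n\,\mathbb E\gamma=1$. Then equality holds almost everywhere in (\ref{pyr}), and in the subadditivity estimates for every choice of signs. Consider the choices that split off a single coordinate. They show that $g_i\ge\lambda_kg_i(v_k)$ almost everywhere on $G_i$, for every vertex $v_k$ of $G_i$. By equality in (\ref{pyr}), the same bound holds almost everywhere on $F_i$, for every $k\ne i$. Since $g_i$ is continuous at $m_i$ and vanishes there, $g_i(v_k)=0$ for all $k\ne i$. This contradicts (\ref{vert}).
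\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} for $c_1c_2>0$]
For $y$ on the boundary of the cube $\Diamond^*$, put $H(y)=\log\big(h(\Gamma_pT,y)/h(M,y)\big)$. Then
\[
\frac{\mathrm Q(K-z)}{\mathrm Q(T)}=(1-s)^{1+n/p}\int e^{nH}\,d\omega\ge(1-s)^{1+n/p}\Big(1+n\int H\,d\omega\Big),
\]
where $\omega$ is a probability measure whose density with respect to $\sigma_{\Diamond^*}$ tends uniformly to $1$. Let $\gamma=\liminf H/t$, and let $\mathbb E$ now be the mean with respect to $\sigma_{\Diamond^*}$. By (\ref{dom}) and Fatou's lemma, it again suffices to prove that $\mathbb E\gamma>0$ in cases (I) and (II), and that $n\,\mathbb E\gamma>1$ in case (III).

Let $y_k=1$ and $|y_i|<1$ for $i\ne k$. Then
\[
x\cdot y=1-\lambda_0(x)-\sum_{i\ne0,k}(1-y_i)\lambda_i(x).
\]
In case (I), Lemma \ref{var}(a) gives $\gamma(\pm y)\ge\zeta\cdot y$. Hence $n\,\mathbb E\gamma\ge\sum\zeta_k>0$.

In case (II) the same lemma gives $\gamma\ge0$. If $k$ is the distinguished index and $|y_i|<1/2$ for $i\ne k$, then Lemma \ref{corner} bounds $h(M,y)$ by $h(L,y)$, with $L$ of the same form as in the previous proof. Lemma \ref{var}(a) then gives $\gamma(y)\ge c$.

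In case (III), (\ref{cover}), Lemma \ref{var}(a), and (\ref{vel}) give
\[
\gamma(\pm y)\ge g_0(v_k)+\sum_{i\ne0,k}(1-y_i)g_i(v_k)+\zeta\cdot y .
\]
Average over the facets of the cube and use (\ref{zeta}) and (\ref{vert}). We obtain
\[
n\,\mathbb E\gamma\ge\sum_{k=1}^n\Big(\zeta_k+\sum_{i\ne k}g_i(v_k)\Big)\ge\sum_{k=0}^n\sum_{i\ne k}g_i(v_k)\ge\frac n{n-1}>1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3} for $c_1c_2=0$]
Now $T=T_c$ and $c_1=1$. By Pr\'ekopa's theorem, $h(\Gamma_p^+(T-z),y)$ is log-concave in $z\in\operatorname{int}T$. It is also a strictly decreasing function of $z\cdot y$. Hence $z\mapsto\mathrm Q(T-z)$ is strictly convex. By symmetry, its unique minimum is at $z=0$. It remains to show that $\mathrm Q(K-z)>\mathrm Q(T-z)$ when $s>0$.

Put $H(y)=\log\big(h(\Gamma_p^+(T-z),y)/h(M,y)\big)\ge0$. As before,
\[
\frac{\mathrm Q(K-z)}{\mathrm Q(T-z)}\ge(1-s)^{1+n/p}\Big(1+n\int H\,d\omega\Big),
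\]
where the density of $\omega$ with respect to $\sigma_{T^*}$ tends uniformly to $1$. So we must prove that $\liminf\frac ns\int H\,d\omega>1$.

Let $y$ lie in the relative interior of the facet of $T^*$ dual to $v_k$. Then
\[
x\cdot y=1-\sum_{i\ne k}\alpha_i(y)\lambda_i(x),\qquad\alpha_i(y)>0 .
\]
Taking $x=0$ shows that $\sum\alpha_i=N$. By symmetry, the integral of $\alpha_i$ over this facet with respect to $\sigma_{T^*}$ is $1/n$.

If $D_k/s\to\infty$ for some $k$, then Lemma \ref{corner} gives $H\ge cD_k$ on a fixed open part of this facet, and we are done. Otherwise Lemma \ref{profile} applies. From (\ref{cover}), (\ref{zp}), Lemma \ref{sub}, and (\ref{vel}) we get
\[
\liminf\frac{H(y)}s\ge\sum_{i\ne k}\alpha_i(y)g_i(v_k).
\]
By Fatou's lemma and (\ref{vert}), $\liminf\frac ns\int H\,d\omega\ge n/(n-1)>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We follow the last proof. The function $z\mapsto\mathcal M_p(T-z)$ is a Laplace transform of a positive function. It is therefore strictly convex, with its unique minimum at $z=0$. For $s>0$ and $y\in\R^n$ put
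\[
H(y)=\frac1p\log\Big(\int_Te^{p\,x\cdot y}\,dx\Big/\int_Ke^{p\,x\cdot y}\,dx\Big)\ge0 .
\]
Then
\[
\frac{\mathcal M_p(K-z)}{\mathcal M_p(T-z)}\ge(1-s)^{1+1/p}\Big(1+\int H\,d\omega\Big),
\]
where the density of the probability measure $\omega$ converges pointwise to the density proportional to $e^{-h(T,y)}$. Under the limit measure, $h(T,y)$ has mean $n$ and is independent of $\bar y=y/h(T,y)$, whose law is $\sigma_{T^*}$.

If $D_k/s\to\infty$ for some $k$, we use the exponential case of Lemma \ref{corner}. Otherwise we use $K\subseteq T(\ell)$ and apply Lemma \ref{sub} to the convex functions $\tau\mapsto\frac1p\log\av_{\beta\in\Delta}e^{p\,\tau\cdot\beta}$, which converge to $\max_k\tau_k$. For $y$ in the interior of the normal cone at $v_k$, this gives
\[
\liminf\frac{H(y)}s\ge h(T,y)\sum_{i\ne k}\alpha_i(\bar y)g_i(v_k).
\]
In both cases Fatou's lemma, together with (\ref{vert}) in the second, yields $\liminf\frac1s\int H\,d\omega>1$. Hence $\mathcal M_p(K-z)>\mathcal M_p(T-z)\ge\mathcal M_p(T)$.
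\end{proof}

\end{document}
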